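\documentclass[11pt,leqno]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathcal T}
\newcommand{\F}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{On the Instability of Wave Trains in the Ostrovsky Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study periodic traveling waves of arbitrary amplitude of the Ostrovsky equation $(u_t+uu_x+\beta u_{xxx})_x=\gamma u$, $\gamma>0$. Johnson, Oregero and Perkins showed, under two structural assumptions, that such a wave is spectrally unstable if its Whitham modulation system is elliptic. We prove that for $\beta>0$, the sign that describes ocean waves, none of these hypotheses is needed: every nonconstant periodic wave is spectrally unstable. The spectrum contains infinitely many exponentially small, nearly circular isolas, whose radii we compute asymptotically from the complex singularities of the profile. For either sign of $\beta$, we show that spectral instability implies nonlinear instability to localized and to subharmonic perturbations. Finally, the sign condition cannot be removed: for $\beta<0$ we exhibit an open family of spectrally stable waves.
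\end{abstract}

\section{Introduction}

Long waves of small amplitude in a rotating fluid are commonly modeled by the Ostrovsky equation \cite{O}
\begin{equation}\label{e:ost}
(u_t+uu_x+\beta u_{xxx})_x=\gamma u,\qquad \gamma>0,\quad\beta\neq0 .
\end{equation}
Surface and internal ocean waves have $\beta>0$, while $\beta<0$ occurs for capillary and magneto-acoustic waves. If either dispersive term is dropped, the equation is integrable and has stable wave trains; see \cite{BD} for $\gamma=0$ and \cite{JP} for $\beta=0$. This paper concerns what happens when both are present.

Most rigorous results are perturbative. Waves with weak rotation are stable to co-periodic perturbations \cite{HSS}, and short waves of small amplitude are modulationally unstable \cite{BJP}. Bhavna, Kumar and Pandey \cite{BKP}, whose $\beta$ has the opposite sign, listed the eigenvalue collisions at zero amplitude. They proved a high-frequency instability of small short waves for $\beta<0$. For $\beta>0$ they found infinitely many collisions of opposite Krein signature, but did not obtain instability from them. Carter and Johnson \cite{CJ} continued the small waves globally, and their numerics suggest that rotation remains destabilizing at large amplitude.

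At arbitrary amplitude, the main result is that of Johnson, Oregero and Perkins \cite{JOP}. They assume that
\begin{itemize}
\item[(A1)] the wave $\phi$ lies in a smooth family of even waves parameterized by frequency and momentum;
\item[(A2)] the kernel of the Hessian at $\phi$, on co-periodic functions of mean zero, is spanned by $\phi'$.
\end{itemize}
They prove that the slopes of the two spectral curves through the origin are then, up to a real affine change of variable, the characteristic speeds of a $2\times2$ Whitham system. Consequently ellipticity of that system implies spectral instability, and strict hyperbolicity implies spectral stability near the origin. This leaves open whether a wave with hyperbolic Whitham system is stable, and whether any of these instabilities is nonlinear.

To state our results we rescale. Given a period $T$, let $\varkappa=\operatorname{sgn}(\beta)\,2\pi/T$ and write the solution as $\beta\varkappa^2u(\varkappa x,\beta\varkappa^3t)$. This preserves the direction of time, changes the period to $2\pi$, and turns \eqref{e:ost} into
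\begin{equation}\label{e:norm}
(u_t+uu_x+u_{xxx})_x=gu,\qquad g=\frac{\gamma}{\beta\varkappa^4}.
\end{equation}
Thus $g$ has the sign of $\beta$. A \emph{wave} is a solution $\phi(x-ct)$ with $c\in\R$ and $\phi$ real, smooth, nonconstant and $2\pi$-periodic. Its spectrum $\Sigma$ is the $L^2(\R)$-spectrum of the pencil
\begin{equation}\label{e:spec}
\big(\lambda V+(V''+(\phi-c)V)'\big)'=gV .
\end{equation}
The wave is \emph{spectrally stable} if $\Sigma\subset i\R$, and \emph{spectrally unstable} otherwise. Our main result is the following.

\begin{theorem}\label{t:main}
If $\beta>0$, every nonconstant periodic traveling wave of \eqref{e:ost} is spectrally unstable. More precisely, let $\phi$ be a wave of \eqref{e:norm} with $g>0$.
\begin{itemize}
\item[(1)] The profile is holomorphic in a maximal strip $|\Im z|<\rho$ with $0<\rho<\infty$. On the lower edge it has finitely many singularities $x_1-i\rho,\dots,x_J-i\rho$ per period, with $J\ge1$. Put
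\[
S_n=\sum_{j=1}^Je^{-inx_j}.
\]
There is $s_0>0$ such that $|S_n|\ge s_0$ for at least one of any $J$ consecutive integers $n$.
\item[(2)] For all large $n$ there are numbers $\omega_n\in\R$ and $r_n\ge0$ with
\begin{equation}\label{e:rn}
\omega_n=n^3+cn+O(1),\qquad r_n=4g^{3/2}\,n^{-4}e^{-\rho n}\big(|S_n|+o(1)\big),
\end{equation}
such that $\Sigma\setminus i\R$ is the union of a bounded set, of sets $\mathcal I_n$, and of their complex conjugates. The set $\mathcal I_n$ is empty if $r_n=0$. Otherwise it is nonempty, and its Hausdorff distance from the circle $|\lambda-i\omega_n|=r_n$ is $O(r_n/n)$.
\item[(3)] If $\phi$ has nonnegative Fourier coefficients and minimal period $2\pi$, then $J=1$ and $S_n=1$, so $\mathcal I_n\ne\emptyset$ for all large $n$.
\end{itemize}
\end{theorem}

No assumption is made on the amplitude, speed or symmetry of the wave, or on its Whitham system, and (A1) and (A2) are not used. Waves as in (3) exist with arbitrarily large amplitude; see Remark \ref{r:pos}.

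Our second result shows that the instability is nonlinear. It applies to all waves when $\beta>0$. When $\beta<0$ it applies in particular to the elliptic waves of \cite{JOP}.

\begin{theorem}\label{t:nl}
Let $g\neq0$ and let $\phi$ be a spectrally unstable wave. Let $X^s$ be either $H^s(\R)$ or $H^s(\R/2\pi N\Z)$, where $N$ is any sufficiently large integer. There are $\eta>0$ and a real smooth solution $u(x,t)=\phi(x-ct)+v(x-ct,t)$ of \eqref{e:norm} on $\R\times(-\infty,0]$ such that
\[
\|v(\cdot,t)\|_{X^s}\le C_se^{\eta t}\quad\text{for all }t\le0,\ s\ge0,
\qquad
\inf_{h\in\R}\|u(\cdot,0)-\phi(\cdot+h)\|_{L^\infty}>0 .
\]
\end{theorem}

Starting this solution at a large negative time, we see that perturbations of size $\delta$ in any $X^s$ reach a fixed distance from the orbit of $\phi$ in time $O(|\log\delta|)$.

It is natural to ask whether all waves are unstable for both signs of $\beta$. They are not, as the Wilton ripples of the $1{:}2$ resonance show.

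\begin{theorem}\label{t:neg}
\begin{itemize}
\item[(1)] If $g<0$, then $\Sigma\setminus i\R$ is bounded for every wave.
\item[(2)] Let $\theta$ range over a compact subset of $(0,\infty)$, let $\eps\neq0$ be small, and put
\[
c=-5+\tfrac13(4\theta-1)\eps,\qquad g=-4+\tfrac43(\theta-1)\eps .
\]
There is an even wave $\phi=2\eps(\sqrt{2\theta}\cos x+\cos2x)+O(\eps^2)$. It satisfies {\rm(A1)} and {\rm(A2)}, and its Whitham system is strictly hyperbolic. It is spectrally stable if $\eps>0$ and spectrally unstable if $\eps<0$.
\end{itemize}
\end{theorem}

Thus a strictly hyperbolic wave is never stable for $\beta>0$, and may be stable or unstable for $\beta<0$. We do not classify all waves with $\beta<0$, and we do not claim that the stable ripples are nonlinearly stable.

The mechanism behind Theorem \ref{t:main} is a resonance. Rotation gives a very long linear wave the same high frequency as a short wave of wave number $n$, and for $\beta>0$ the two have opposite Krein signatures. The difficulty is to show that their coupling does not vanish. It is exponentially small, and translation invariance makes it smaller than the $n$-th Fourier coefficient of $\phi$ by a further factor $n^{-4}$. We extract this factor exactly and evaluate what remains from the singularities of $\phi$.

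\begin{remark}
For Stokes water waves, infinitely many isolas are studied at small amplitude in \cite{BCMV}, and are obtained generically along the global branch, by analyticity in the parameters, in \cite{RS1}. For water-wave Wilton ripples see \cite{HMPS}. Several of our tools are borrowed. The two-mode reduction with weighted estimates is modeled on the theory of gaps for Hill's equation \cite{P}. The change of unknown in Proposition \ref{p:sing} is standard in the study of movable singularities \cite{FH}. Lemma \ref{l:index} is a form of the graphical Krein signature \cite{KM}. Nonlinear instability of wave trains is proved for other equations in \cite{JLL,RS2} by Grenier's method \cite{Gr}; we instead sum the expansion, as in Lyapunov's first method.
\end{remark}

The paper is organized as follows. Section \ref{s:basic} sets up the spectral problem and describes the singularities of the profile. Section \ref{s:hf} analyzes the high-frequency spectrum, and Section \ref{s:proof} completes the proof of Theorem \ref{t:main}. Theorems \ref{t:nl} and \ref{t:neg} are proved in Sections \ref{s:nl} and \ref{s:neg}.

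\medskip
\noindent{\bf Notation:} A $2\pi$-periodic function is written $f=\sum_mf_me^{imx}$. We put $\langle f,h\rangle=\sum_mf_m\overline{h_m}$ and $\|f\|^2=\langle f,f\rangle$. Except in Section \ref{s:neg}, the wave is fixed and constants may depend on it.

\section{Basic Properties of the Wave Trains}\label{s:basic}

\subsection{Linearization \& Bloch Decomposition}

The profile solves $(\phi''+\frac12\phi^2-c\phi)''=g\phi$. Equivalently, $\phi_0=0$ and
\begin{equation}\label{e:prof}
\frac{\Omega(m)}m\,\phi_m=\frac12(\phi^2)_m\quad(m\ne0),\qquad\text{where }\ \Omega(k)=k^3+ck-\frac gk .
\end{equation}
By Floquet theory (see \cite[Section 4.1]{JOP} or \cite[Section 3]{BKP}), $\lambda\in\Sigma$ if and only if \eqref{e:spec} has a nonzero solution $e^{i\xi x}v(x)$ with $v$ $2\pi$-periodic and $\xi\in[-\frac12,\frac12]$. Write
\[
\lambda=i\omega,\qquad D=-i\partial_x+\xi,\qquad k_m=m+\xi .
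\]
Then \eqref{e:spec} becomes $\T(\omega,\xi)v=0$, where
\begin{equation}\label{e:T}
(\T v)_m=d_mv_m-(\phi v)_m,\qquad d_m=\frac{\Omega(k_m)-\omega}{k_m}.
\end{equation}
When $\xi=0$, the equation with $m=0$ is replaced by $v_0=0$. This amounts to setting $1/d_0=0$, which is the value at $\xi=0$ of the analytic function $1/d_0=\xi^2/(\xi^4+c\xi^2-\omega\xi-g)$. We call $\omega$ an \emph{eigenvalue at $\xi$} if $\T(\omega,\xi)$ has a kernel.

For real $\xi$ we have $\T(\omega,\xi)=\T(0,\xi)-\omega D^{-1}$ and $\T(\omega,\xi)^*=\T(\bar\omega,\xi)$, and these operators are Fredholm of index zero. So if $\omega$ is an eigenvalue at $\xi$, then so is $\bar\omega$. By complex conjugation, $-\bar\omega$ is an eigenvalue at $-\xi$. Hence $\Sigma$ is symmetric about both axes.

If $\omega\notin\R$ has eigenfunction $v$, then
\begin{equation}\label{e:neutral}
\sum_m\frac{|v_m|^2}{k_m}=0,\qquad\langle\T(0,\xi)v,v\rangle=0,\qquad|\Im\omega|\le\tfrac12\|\phi'\|_{L^\infty}.
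\end{equation}
The first two identities follow from the imaginary and real parts of $\langle\T v,v\rangle=0$. The bound follows from $\omega v=\Omega(D)v-D(\phi v)$ and $[D,\phi]=-i\phi'$.

\subsection{Complex Singularities \& Fourier Coefficients}

\begin{proposition}\label{p:sing}
Let $g\ne0$. A wave $\phi$ is holomorphic in a maximal strip $|\Im z|<\rho$ with $0<\rho<\infty$. Modulo $2\pi$, it has finitely many singularities $z_j=x_j-i\rho$, $1\le j\le J$, on the lower edge, and $J\ge1$. As $z\to z_j$ in the strip,
\begin{equation}\label{e:pole}
\phi(z)=c-\frac{12}{(z-z_j)^2}+O(|z-z_j|).
\end{equation}
Moreover,
\begin{equation}\label{e:fourier}
\phi_m=\overline{\phi_{-m}}=e^{-\rho m}\big(12\,mS_m+O(1)\big)\qquad(m\ge1).
\end{equation}
\end{proposition}

\begin{proof}
With $q=\phi-c$, the profile equation is the polynomial system
\begin{equation}\label{e:sys}
q''=\psi-\tfrac12q^2,\qquad\psi''=g(q+c).
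\end{equation}
So $q$ is holomorphic in a maximal strip of half-width $\rho\in(0,\infty]$. Differentiation shows that, for some constant $E$,
\begin{equation}\label{e:first}
(q')^2+\tfrac13q^3=2\psi q+2c\psi-(\psi')^2/g+E .
\end{equation}

\emph{Step 1: a priori bounds.} Let $\mu(\tau)=\max_{|\Im z|\le\tau}|q|$. The function $\psi$ is periodic and has the same mean on every horizontal line, so $|\psi|\le C(1+\mu(\tau))$ for $|\Im z|\le\tau$. By \eqref{e:sys} and Cauchy's estimate,
\[
\mu(\tau)^2\le4h^{-2}\mu(\tau+h)+C(1+\mu(\tau))\qquad(\tau+h<\rho).
\]
Hence there is $\mu_0$ such that $\mu(\tau)\ge\mu_0$ implies $\mu(\tau+h)\ge2\mu(\tau)$ for $h=4\mu(\tau)^{-1/2}$, provided $\tau+h<\rho$. On iteration the steps add up to less than $14\mu(\tau)^{-1/2}$. Since $\mu$ is finite below $\rho$, it follows that
\[
\rho-\tau\le14\mu(\tau)^{-1/2}\qquad\text{whenever }\mu(\tau)\ge\mu_0 .
\]
If $\rho=\infty$, then $\mu$ is unbounded by Liouville's theorem, which contradicts this inequality. So $\rho<\infty$. For $\Im z_0=-\rho$ and $0<t\le\rho$ we obtain, at the point $z_0+it$,
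\begin{equation}\label{e:apriori}
|q|\le Ct^{-2},\qquad|\psi|+|\psi'|\le Ct^{-1}.
\end{equation}
The second bound comes from integrating $\psi''$ vertically from the real axis. Call $z_0$ \emph{polar} if $\limsup_{t\downarrow0}t^2|q(z_0+it)|>0$.

\emph{Step 2: polar points.} Where $q\neq0$, write $q=-12/y^2$. Then \eqref{e:first} reads
\[
(y')^2=1+\tfrac1{576}\Big(-24\psi y^4+\big(E+2c\psi-(\psi')^2/g\big)y^6\Big).
\]
Consequently, for $t\le1$ and any fixed $K$,
\begin{equation}\label{e:y}
|y|\le Kt\ \text{ and }\ |\psi|+|\psi'|\le K/t\quad\Longrightarrow\quad(y')^2=1+O(t^3).
\end{equation}

If $z_0$ is polar, there are $K_0$ and $t_j\downarrow0$ with $|y(z_0+it_j)|\le K_0t_j$. Choose the sign of $y$ so that $\Re y'>0$ there, and continue $y$ upward. As long as $|y|\le(K_0+2)t$, \eqref{e:apriori} and \eqref{e:y} give $y'=1+O(t^3)$. This bound on $y$ therefore persists, and $q$ does not vanish, up to a height $t_0$ independent of $j$. Thus $y(z_0+it)=it+O(t_j+t^4)$ for $t_j\le t\le t_0$. Letting $j\to\infty$ gives $y(z_0+it)=it+O(t^4)$.

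Next continue $y$ from $z_0+it$ along the semicircle $|z-z_0|=t$, $\Im z>-\rho$. As long as $t/2\le|y|\le2t$, we have $\psi''=O(t^{-2})$, and hence $|\psi|+|\psi'|=O(t^{-1})$. By \eqref{e:y}, $y=z-z_0+O(t^4)$. For small $t$ this therefore holds on the whole semicircle, which proves \eqref{e:pole} at $z_0$.

\emph{Step 3: all other points are regular.} Suppose $z_0$ is not polar, and let $G(t)=q(z_0+it)$. On some interval $(0,t_1]$ with $t_1\le1$ we have
\[
|G''|\le\tfrac12t^{-2}|G|+C/t .
\]
For large $K$, the function $\Phi=Kt^{-1/2}$ satisfies $\Phi''\ge\frac12t^{-2}\Phi+C/t$, $\Phi(t_1)>|G(t_1)|$ and $-\Phi'(t_1)>|G'(t_1)|$. Comparing the Taylor formulas at $t_1$ with integral remainder gives $|G|<\Phi$ on $(0,t_1]$.

Hence $G''=O(1/t)$, so $G$ is bounded. By \eqref{e:sys}, the vector $(q,q',\psi,\psi')$ is then bounded on the segment. Cauchy's existence theorem extends $q$ holomorphically to a neighborhood of $z_0$.

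\emph{Step 4: conclusion.} By \eqref{e:pole} and Step 3, the polar points form a closed discrete set, so there are finitely many per period. There is at least one, since otherwise $q$, which is real on $\R$, would extend to a wider strip. The function
\[
\phi(z)+\sum_j\frac3{\sin^2((z-z_j)/2)}=\phi(z)-12\sum_j\sum_{m\ge1}me^{im(z-z_j)}
\]
is bounded in $-\rho<\Im z\le0$. Its $m$-th Fourier coefficient is therefore $O(e^{-\rho m})$, which is \eqref{e:fourier}.
\end{proof}

\section{High-Frequency Stability Theory}\label{s:hf}

\subsection{Location of the Unstable Spectrum}

\begin{lemma}\label{l:div}
There is $c_0>0$ with the following property. If $n$ is a large integer, $\xi\in\C$, $|\xi|\le\frac12$, and $\omega=\nu^3$ with $|\nu-n-\xi|\le\frac34$, then
\begin{equation}\label{e:div}
|d_m|\ge c_0\,\frac{|m-n|(m^2+n^2)}{|m|}\ge2c_0n\qquad(m\neq0,n).
\end{equation}
\end{lemma}

\begin{proof}
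We have $d_m=(k_m-\nu)(k_m^2+k_m\nu+\nu^2)/k_m+O(1)$. Here $|k_m-\nu|\ge\frac14|m-n|$ and $|k_m|\le\frac32|m|$. The quadratic factor is $m^2+mn+n^2+O(|m|+n)$, which has modulus at least $\frac14(m^2+n^2)$.
\end{proof}

For $\xi\ne0$ let $\sigma=-g/\xi$. To leading order this is the frequency of the long wave $e^{i\xi x}$.

\begin{lemma}\label{l:loc}
Let $\omega\notin\R$ be an eigenvalue at $\xi\in[-\frac12,\frac12]$, with $\Re\omega$ sufficiently large. Then $g>0$, $\xi<0$, and $|\omega-n^3|+|\sigma-n^3|\le Cn$ for some integer $n$.
\end{lemma}

\begin{proof}
Let $n$ be an integer nearest to $\Re\omega^{1/3}-\xi$. Since $\Im\omega$ is bounded, Lemma \ref{l:div} applies. Normalize the eigenfunction by $\|v\|=1$. Then $\sum_{m\ne0,n}|v_m|^2=O(n^{-2})$, and \eqref{e:neutral} gives
\[
\frac{|v_0|^2}{\xi}+\frac{|v_n|^2}{k_n}=O(n^{-2}),
\]
the first term being absent if $\xi=0$. If $\xi\ge0$, the left side is at least $1/(2k_n)$, which is impossible.

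So $\xi<0$. It follows in turn that $|v_0|^2=O(1/n)$, that $|v_n|^2\ge\frac12$, and that $|v_0|^2\ge|\xi|/(4n)$. Since $|d_mv_m|\le\|\phi\|_{L^\infty}$, we obtain $d_n=O(1)$ and $\xi d_0=O(\sqrt n)$.

Now $\xi d_0=\sigma-\omega+O(1)$, so $\sigma=\omega+O(\sqrt n)$. In particular $\sigma>0$, so $g=-\sigma\xi>0$ and $\xi=O(n^{-3})$. Finally, $d_n=O(1)$ gives $\omega=n^3+O(n)$.
\end{proof}

By the symmetry of $\Sigma$, this proves Theorem \ref{t:neg}(1). For the rest of this section $g>0$.

\subsection{Reduction to Two Modes}

Consider the complex polydisc $|\omega-n^3|<n^2$, $|\sigma-n^3|<n^2$, with $\xi=-g/\sigma$. For large $n$, Lemma \ref{l:div} applies there. Hence the compression of $\T$ to the modes $m\ne0,n$ has a holomorphic inverse of norm $O(1/n)$.

For $l\in\{0,n\}$ there is thus a unique $p^{(l)}$ with
\[
p^{(l)}_l=1,\qquad p^{(l)}_{n-l}=0,\qquad(\T p^{(l)})_m=0\quad(m\ne0,n).
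\]
The matrix $a_{l'l}=(\T p^{(l)})_{l'}$, where $l,l'\in\{0,n\}$, is holomorphic. It is Hermitian for real $(\omega,\sigma)$, and it is singular exactly when $\omega$ is an eigenvalue at $\xi$. Since $\phi_0=0$ and $\phi_n$ is exponentially small, $a_{l'l}=d_l\delta_{l'l}+O(1/n)$. Therefore
\begin{equation}\label{e:AB}
\begin{aligned}
A_0&:=-\xi a_{00}=\omega-\sigma+O(n^{-3}),&\qquad B_+&:=\sqrt{-\xi k_n}\,a_{n0}=O(n^{-2}),\\
A_n&:=-k_na_{nn}=\omega-n^3-cn+O(1),&B_-&:=\sqrt{-\xi k_n}\,a_{0n}=O(n^{-2}).
\end{aligned}
\end{equation}
The eigenvalues are the zeros of
\[
\Delta:=A_0A_n+B_+B_-=\xi k_n\det(a_{l'l}).
\]

By Cauchy's estimate, the first derivatives of the four $O$-terms in \eqref{e:AB} are $O(n^{-2})$ on the polydisc of half the radius. There the map $(\omega,\sigma)\mapsto(\omega-A_n,\sigma+A_0-A_n)$ is a contraction that preserves real points. Its fixed point $(\omega_n,\sigma_n)$ is real, and at it $A_0=A_n=0$. Both $\omega_n$ and $\sigma_n$ equal $n^3+cn+O(1)$. Define
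\begin{equation}\label{e:defr}
\xi_n=-g/\sigma_n,\qquad b_n=a_{n0}(\omega_n,\sigma_n),\qquad r_n=\sqrt{-\xi_n(n+\xi_n)}\;|b_n| .
\end{equation}
With $w=\omega-\omega_n$ and $s=\sigma-\sigma_n$, the derivative bounds give
\begin{equation}\label{e:Delta}
\Delta=w^2-sw+r_n^2+O\big(n^{-2}(|w|^2+|s|^2+r_n^2)\big).
\end{equation}
It remains to compute $b_n$.

\subsection{Asymptotics of the Coupling}

\begin{proposition}\label{p:b}
As $n\to\infty$, we have $b_n=4g\,n^{-3}e^{-\rho n}\big(S_n+o(1)\big)$.
\end{proposition}

Let $p=p^{(n)}$, evaluated at $(\omega_n,\sigma_n)$. There $a_{nn}=0$, so $\T p$ is the constant function $\overline{b_n}$. Since $\T$ is self-adjoint and $p_0=0$,
\begin{equation}\label{e:test}
b_n=\sum_{m\ne0}(\T f)_m\,\overline{p_m}\qquad\text{for every smooth }f\text{ with }f_0=1 .
\end{equation}
We shall choose $f$ so that the term $m=n$ dominates. The first lemma controls the other terms.

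\begin{lemma}\label{l:weight}
Let $\tilde m=\min(\max(m,1),n)$ and $W_m=(\tilde m/n)^Ne^{\rho(n-\tilde m)}$. There is $C_*$ such that, for every sufficiently large fixed $N$,
\[
\limsup_{n\to\infty}\sum_{m\ne0,n}W_m|p_m|\le C_*/N .
\]
\end{lemma}

\begin{proof}
We claim that for all $l\in\Z$
\begin{equation}\label{e:schur}
\sum_{m\ne0,n}\frac{|\phi_{m-l}|}{|d_m|}\frac{W_m}{W_l}\le\vartheta:=\frac CN+\frac{C_N}n,
\end{equation}
with $C$ independent of $N$. Recall from \eqref{e:fourier} that $|\phi_m|\le C|m|e^{-\rho|m|}$.

If $\tilde m\ge\tilde l$, then $W_m/W_l\le(1+|m-l|)^N$. By \eqref{e:div} these terms contribute at most $C_N/n$.

If $\tilde m<\tilde l$, then $m\le\tilde m<\tilde l\le l$. Using $l-m\le(l-\tilde l)+(n-m)$ and $n-m\ge1$, we find
\[
|\phi_{m-l}|\frac{W_m}{W_l}\le C(l-m)e^{-\rho(l-\tilde l)}e^{-\rho(\tilde m-m)}\Big(\frac{\tilde m}{\tilde l}\Big)^N
\le C(n-m)e^{-\rho(\tilde m-m)}\Big(\frac{\tilde m}{\tilde l}\Big)^N .
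\]
By \eqref{e:div} these terms contribute at most
\[
\frac C{n^2}\Big(\sum_{m<0}|m|e^{-\rho|m|}+\sum_{1\le m<\tilde l}m\,(m/\tilde l)^N\Big)\le\frac C{n^2}+\frac C{N+2}.
\]
This proves \eqref{e:schur}.

The sum $X=\sum_{m\neq0,n}W_m|p_m|$ is finite, because $W$ is bounded for fixed $n$ and $p$ is smooth. We have $d_mp_m=\sum_l\phi_{m-l}p_l$ for $m\ne0,n$, and $W_np_n=1$. So \eqref{e:schur} gives $X\le\vartheta(1+X)$, and the lemma follows.
\end{proof}

For $\kappa\in\R$ and an integer $\alpha\ge1$, let $\F(\kappa,\alpha)$ be the class of functions $f$, depending on $\xi\in[-\frac12,\frac12]\setminus\{0\}$, such that $f_0=0$ and
\[
f_m=e^{-\rho m}\big(\kappa S_mm^\alpha+O(m^{\alpha-1})\big),\qquad f_{-m}=O(m^\alpha e^{-\rho m})\qquad(m\ge1),
\]
uniformly in $\xi$. Thus $\phi\in\F(12,1)$. Define the operator $M$ by
\[
(Mf)_0=0,\qquad(Mf)_m=\Omega(k_m)f_m-k_m(\phi f)_m\quad(m\ne0).
\]

\begin{lemma}\label{l:M}
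$M$ maps $\F(\kappa,\alpha)$ into $\F\Big(\kappa\,\dfrac{(\alpha-2)(\alpha+5)}{(\alpha+1)(\alpha+2)},\ \alpha+3\Big)$.
\end{lemma}

\begin{proof}
Let $m\ge1$. In $(\phi f)_m=\sum_l\phi_{m-l}f_l$, the terms with $l\le0$ or $l\ge m$ contribute $O(m^\alpha e^{-\rho m})$. The others give
\[
e^{-\rho m}\Big(12\kappa\sum_{l=1}^{m-1}(m-l)\,l^\alpha S_{m-l}S_l+O(m^{\alpha+1})\Big).
\]
Now $S_{m-l}S_l=S_m+\sum_{j\ne j'}e^{-imx_j}e^{il(x_j-x_{j'})}$. The sequence $(m-l)l^\alpha$ has total variation $O(m^{\alpha+1})$, so by summation by parts the terms with $j\neq j'$ contribute $O(m^{\alpha+1})$. Hence
\[
(\phi f)_m=e^{-\rho m}\Big(\frac{12\kappa}{(\alpha+1)(\alpha+2)}S_mm^{\alpha+2}+O(m^{\alpha+1})\Big).
\]
The same splitting with absolute values gives $(\phi f)_{-m}=O(m^{\alpha+2}e^{-\rho m})$. To finish, use $\Omega(k_m)=m^3+O(m^2)$ and $(\alpha+1)(\alpha+2)-12=(\alpha-2)(\alpha+5)$.
\end{proof}

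\begin{proof}[Proof of Proposition \ref{p:b}]
Let $f^{(1)}=-D\phi$ and $f^{(i+1)}=Mf^{(i)}$. Fix $j$ and take
\[
f=1+\sum_{i=1}^j\omega^{-i}f^{(i)} .
\]
For $m\ne0$ the sum telescopes:
\begin{equation}\label{e:tele}
k_m(\T f)_m=f^{(1)}_m+\sum_{i=1}^j\omega^{-i}\big(f^{(i+1)}_m-\omega f^{(i)}_m\big)=\omega^{-j}f^{(j+1)}_m .
\end{equation}

Translation invariance enters through $f^{(2)}$. By \eqref{e:prof},
\[
(\phi D\phi)_m=\Big(\frac m2+\xi\Big)(\phi^2)_m=\Big(1+\frac{2\xi}m\Big)\Omega(m)\phi_m .
\]
Therefore
\[
f^{(2)}_m=k_m\Big[\Big(1+\frac{2\xi}m\Big)\Omega(m)-\Omega(m+\xi)\Big]\phi_m=-\xi\big(m^3+O(m^2)\big)\phi_m ,
\]
so that $-\xi^{-1}f^{(2)}\in\F(12,4)$. By Lemma \ref{l:M} and induction,
\[
-\xi^{-1}f^{(j+1)}\in\F(\kappa_j,3j+1),\qquad\kappa_j=12\,\frac{j+1}{3j-1}.
\]
Indeed $\kappa_1=12$ and $\kappa_{j+1}/\kappa_j=\frac{(3j-1)(3j+6)}{(3j+2)(3j+3)}$.

Put $F=-\xi^{-1}D^{-1}f^{(j+1)}\in\F(\kappa_j,3j)$ and evaluate at $(\omega_n,\xi_n)$. By \eqref{e:test} and \eqref{e:tele},
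\begin{equation}\label{e:bn}
b_n=-\xi_n\omega_n^{-j}\Big(F_n+\sum_{m\ne0,n}F_m\overline{p_m}\Big),\qquad-\xi_n\omega_n^{-j}=g\,n^{-3-3j}(1+o(1)).
\end{equation}
Take $N=3j-1$ in Lemma \ref{l:weight}. Since $0<\kappa_j\le12$ and $|S_m|\le J$, for $n$ large depending on $j$ we have
\[
|F_m|\le\big(12J+C_j/n\big)\,n^{3j}e^{-\rho n}\,W_m\qquad\text{for all }m .
\]
For $1\le m\le n$ this holds because $n^{3j}e^{-\rho n}W_m=n\,m^{3j-1}e^{-\rho m}$. For $m>n$ it holds because $W_m=1$ and $m^{3j}e^{-\rho m}$ is decreasing. For $m\le0$ it holds because $|F_m|\le C_j$, while $n^{3j}e^{-\rho n}W_m=ne^{-\rho}$.

Lemma \ref{l:weight} and \eqref{e:bn} now give, for every large $j$,
\[
\limsup_{n\to\infty}\big|g^{-1}n^3e^{\rho n}b_n-\kappa_jS_n\big|\le\frac{12JC_*}{3j-1}.
\]
The number $b_n$ does not depend on $j$, and $\kappa_j\to4$. Letting $j\to\infty$ proves the proposition.
\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{s:proof}

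\emph{Part (1).} Only the lower bound on $|S_n|$ is not contained in Proposition \ref{p:sing}. The vector $(S_n,\dots,S_{n+J-1})$ is the image of $(e^{-inx_j})_{j}$ under the Vandermonde matrix of the distinct numbers $e^{-ix_j}$. This matrix is invertible and independent of $n$, which gives $s_0$.

\medskip
\emph{Part (2).} Formula \eqref{e:rn} follows from \eqref{e:defr} and Proposition \ref{p:b}. Let $\mathcal I_n$ be the set of points $i(\omega_n+w)$ such that $w\notin\R$, $|w|\le n^{3/2}$, and $\Delta=0$ for some real $s$ with $|s|\le n^{3/2}$. Then $\mathcal I_n\subset\Sigma\setminus i\R$. By Lemma \ref{l:loc} and symmetry, these sets and their conjugates contain all of $\Sigma\setminus i\R$ except a bounded part.

Fix such an $s$ and put $R=|s|+r_n$. If $R=0$, then \eqref{e:Delta} shows that $w=0$ is the only zero of $\Delta$. If $R>0$, it shows that all zeros satisfy $|w|\le2R$.

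Let $w_\pm$ be the roots of $w^2-sw+r_n^2$. For a large fixed $K$, consider the discs of radius $KR/n$ about $w_\pm$. Outside them the polynomial has modulus at least $K^2R^2/n^2$, which exceeds the error in \eqref{e:Delta} for $|w|\le3R$. By Rouch\'e's theorem $\Delta$ has exactly two zeros. They lie in these discs, one in each if the discs are disjoint.

If the $w_\pm$ are real and the discs are disjoint, both zeros are real, because $\Delta$ is real for real $w$. A nonreal zero therefore requires $s^2\le4r_n^2+4K^2R^2/n^2$. This forces $r_n>0$, $R\le4r_n$ and $|w_\pm|=r_n(1+O(1/n))$. So $\mathcal I_n$ is empty if $r_n=0$, and otherwise lies within $O(r_n/n)$ of the circle.

Conversely, let $r_n>0$. As $s$ runs over $[-2r_n,2r_n]$, the roots
\[
w_\pm=\tfrac s2\pm i\sqrt{r_n^2-s^2/4}
\]
trace out the circle $|w|=r_n$. Each one with $|\Im w_\pm|>3Kr_n/n$ is within $3Kr_n/n$ of a nonreal zero. This proves (2).

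By (1) and \eqref{e:rn}, $r_n>0$ for infinitely many $n$. Hence $\phi$ is spectrally unstable.

\medskip
\emph{Part (3).} If all $\phi_m\ge0$, then $|\phi(x-i\tau)|\le\phi(-i\tau)$, so $-i\rho$ is a singularity. For any singularity $x_j-i\rho$, \eqref{e:pole} gives
\[
2\sum_{m\ge1}\phi_m(1-\cos mx_j)\cosh m\tau=\phi(-i\tau)-\Re\phi(x_j-i\tau)\longrightarrow0\qquad(\tau\uparrow\rho).
\]
Each term on the left is nonnegative and nondecreasing in $\tau$, so each vanishes. Thus $x_j$ is a period of $\phi$, and $x_j\in2\pi\Z$. \qed

\begin{remark}\label{r:pos}
Waves as in (3) exist for all $g>0$ and $c>g-1$. In that range $\Omega(m)/m$ is positive and increasing in $|m|\ge1$. Maximize $\int\phi^3$ over real mean-zero $\phi$ with $\sum_{m\ne0}\frac{\Omega(m)}m|\phi_m|^2=1$. A maximizer exists because $H^1$ embeds compactly in $L^3$, and replacing $\phi_m$ by $|\phi_m|$ gives another. Its minimal period is $2\pi$, since otherwise stretching it would lower the constraint without changing $\int\phi^3$. A positive multiple solves \eqref{e:prof}. Pairing \eqref{e:prof} with $\phi$ gives $\|\phi\|_{L^\infty}\ge2(c+1-g)$.
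\end{remark}

\section{Nonlinear Instability}\label{s:nl}

In this section we prove Theorem \ref{t:nl}. In the moving frame the perturbation must solve
\begin{equation}\label{e:pert}
\Big(v_t+\big(v''+(\phi-c)v+\tfrac12v^2\big)'\Big)'=gv .
\end{equation}
Call $V$ a \emph{$\xi$-Bloch function} if $V(x+2\pi)=e^{2\pi i\xi}V(x)$, and write $|V|_s=\|V\|_{H^s(0,2\pi)}$ for integers $s\geq0$. Let $\Lambda=\sup\Re\Sigma$. By hypothesis and \eqref{e:neutral}, $0<\Lambda<\infty$.

\begin{lemma}\label{l:res}
Fix $\Lambda'>\Lambda$ and $K\ge1$. Let $\Re\lambda\ge\Lambda'$, $|\lambda|\le K\Re\lambda$ and $\xi\in\R$. For each smooth $\xi$-Bloch function $G$, the equation
\[
\big(\lambda V+(V''+(\phi-c)V+G)'\big)'=gV
\]
has a unique $\xi$-Bloch solution $V=\mathcal R(\lambda)G$. It satisfies $|V|_{s+2}\le C_s|G|_s$, uniformly in $\lambda$ and $\xi$.
\end{lemma}

\begin{proof}
We may take $|\xi|\le\frac12$. With $V=e^{i\xi x}v$ and $G=e^{i\xi x}f$, the equation is $v=d^{-1}(\phi v+f)$, where $d^{-1}$ is the multiplier $1/d_m$.

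Taking imaginary parts gives $|d_m|\ge\Re\lambda/|k_m|\ge|\omega|/(K|k_m|)$. For $m\ne0$ we also have $|d_m|\ge k_m^2-C-|\omega|/|k_m|$. Together these give
\[
|d_m|\ge C^{-1}\big(1+m^2+|\omega|^{2/3}\big).
\]
For large $|\omega|$, the operator $1-d^{-1}\phi$ is therefore inverted on $L^2$ by a Neumann series. The remaining $(\omega,\xi)$ form a compact set. On it $d^{-1}\phi$ is compact and norm continuous, including at $\xi=0$, and $1-d^{-1}\phi$ is injective because $\lambda\notin\Sigma$. So the inverse is uniformly bounded on $L^2$. The higher estimates follow by induction from $v=d^{-1}(\phi v+f)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:nl}]
Choose $\lambda_0\in\Sigma$ with $\Re\lambda_0>\eta>\Lambda/2$. By conjugation we may assume that its Bloch parameter lies in $[0,\frac12]$. Let $\mathbb M(\lambda)$ be the monodromy matrix of \eqref{e:spec}. The function $\det(\mathbb M(\lambda)-e^{2\pi i\xi})$ is entire, and does not vanish identically in $\lambda$ because $\Lambda<\infty$. By the Weierstrass preparation theorem, it has a continuous branch of zeros $\lambda(\xi)$ with $\Re\lambda(\xi)\ge\eta$ on some nondegenerate compact interval $I\subset(0,\frac12)$.

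Shrink $I$ so that $\mathbb M(\lambda(\xi))-e^{2\pi i\xi}$ has constant rank. We can then choose nonzero $\xi$-Bloch eigenfunctions $V_1(\xi)$ depending continuously on $\xi$. Extend $\lambda$ and $V_1$ to $Y=I\cup(-I)$ by complex conjugation.

For $j\ge2$ and $(\xi_1,\dots,\xi_j)\in Y^j$, put $\lambda_j=\lambda(\xi_1)+\dots+\lambda(\xi_j)$ and
\[
V_j(\xi_1,\dots,\xi_j)=\frac12\,\mathcal R(\lambda_j)\sum_{i=1}^{j-1}V_i(\xi_1,\dots,\xi_i)\,V_{j-i}(\xi_{i+1},\dots,\xi_j).
\]
This is a $(\xi_1+\dots+\xi_j)$-Bloch function. Lemma \ref{l:res} applies with $\Lambda'=2\eta$ and $K=\max_Y|\lambda|/\eta$.

Since $H^1(0,2\pi)$ is an algebra, $|V_j|_1\le C\sum_i|V_i|_1|V_{j-i}|_1$. Comparison with the Catalan numbers gives $|V_j|_1\le A^j$ for some $A$. By induction on $s$, the gain of two derivatives in Lemma \ref{l:res} then gives $|V_j|_s\le C_sj^{N_s}A^j$ for suitable $N_s$.

Let $\nu$ be a symmetric probability measure on $Y$, let $0<\delta<1/(2A)$, and write $\lambda_1=\lambda(\xi_1)$. Define
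\begin{equation}\label{e:series}
v(\cdot,t)=\sum_{j\ge1}\delta^j\int_{Y^j}e^{\lambda_jt}\,V_j\;d\nu^{\otimes j}.
\end{equation}
For $t\le0$ the series converges uniformly with all its derivatives, and its sum is real and $O(e^{\eta t})$. Comparing powers of $\delta$ shows that it solves \eqref{e:pert}.

\emph{Subharmonic perturbations.} For large $N$, the interval $I$ contains a point $\xi\in N^{-1}\Z$. Let $\nu$ give mass $\frac12$ to each of $\pm\xi$. Then $v$ is $2\pi N$-periodic and $v(\cdot,0)=\delta\Re V_1(\xi)+O(\delta^2)$. Since $0<\xi<\frac12$, this is not $2\pi$-periodic for small $\delta$.

\emph{Localized perturbations.} Let $\nu$ be normalized Lebesgue measure. If $\xi'$ is fixed and $U(\xi)$ is a $(\xi+\xi')$-Bloch function for each $\xi\in Y$, Parseval's identity gives
\[
\Big\|\int_YU(\xi)\,d\xi\Big\|_{H^s(\R)}^2=\int_Y|U(\xi)|_s^2\,d\xi .
\]
Apply this in $\xi_1$, and Minkowski's inequality in the other variables. The $j$-th term of \eqref{e:series} then has $H^s(\R)$-norm at most $C_sj^{N_s}(\delta A)^je^{j\eta t}$. The first term is nonzero at $t=0$. So for small $\delta$, $v(\cdot,0)$ is a nonzero element of $H^s(\R)$, and again it is not $2\pi$-periodic.

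In both cases $u(\cdot,0)$ is not a translate of $\phi$. The translates form a compact subset of $L^\infty$, so the theorem follows.
\end{proof}

\begin{remark}
The instability survives if one allows slowly varying phase shifts, as in \cite{RS2}. Suppose that $\|u(\cdot,0)-\phi(\cdot+\chi(\cdot))\|_{L^2}+\|\chi'\|_{L^2}\to0$ along a sequence of functions $\chi$. Modulo $2\pi$, a subsequence converges locally uniformly to a constant. Then $u(\cdot,0)$ is a translate of $\phi$, which is false.
\end{remark}

\section{Stable Wave Trains for $\beta<0$}\label{s:neg}

We now prove Theorem \ref{t:neg}(2). Constants are uniform in $\eps$, $\xi$ and $\theta$. Put $a=\sqrt{2\theta}$ and
\[
\Omega_0(k)=\frac{(k^2-1)(k^2-4)}k,\qquad\ell(k)=\frac{4\theta-1}3-\frac{4(\theta-1)}{3k^2}.
\]
Then $\Omega(k)=\Omega_0(k)+\eps k\ell(k)$, with $\ell(1)=1$ and $\ell(2)=\theta$.

\subsection{Existence \& Preliminary Estimates}

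Look for an even solution of \eqref{e:prof} with $\phi_1=\eps\alpha_1$ and $\phi_2=\eps\alpha_2$. The implicit function theorem in $H^2$ determines the modes $|m|\ge3$, which are $O(\eps^2)$. The two remaining equations, divided by $\eps^2$, are
\[
\alpha_1=\alpha_1\alpha_2+O(\eps),\qquad\theta\alpha_2=\tfrac12\alpha_1^2+O(\eps).
\]
At $\eps=0$ they have the solution $(a,1)$, with Jacobian determinant $-a^2\neq0$. This gives the wave, which is analytic in $(\eps,\theta)$.

By symmetry it suffices to consider $0\le\xi\le\frac12$. Let $Z=\{\pm1,\pm2\}$. For $m\notin Z$ we have $\Omega_0(k_m)/k_m>0$ and $|\Omega_0(k_m)|\ge\Omega_0(\frac52)>4.7$. Hence, for some $c_1>0$,
\begin{equation}\label{e:far}
\Re d_m\ge c_1(1+m^2)\qquad(m\notin Z,\ |\omega|\le4).
\end{equation}
For the other four modes,
\begin{equation}\label{e:near}
d_{\pm1}=\frac{\Omega_0(1\pm\xi)\mp\omega}{1\pm\xi}+\eps+O(\eps\xi),\qquad
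d_{\pm2}=\frac{\Omega_0(2\pm\xi)\mp\omega}{2\pm\xi}+\theta\eps+O(\eps\xi).
\end{equation}
Since $\Omega_0'(1)=-6$, $\Omega_0'(2)=6$ and $\Omega_0''\ge10$ on $(0,\infty)$,
\begin{equation}\label{e:convex}
\Omega_0(1\pm\xi)\ge\mp6\xi+5\xi^2,\qquad\Omega_0(2\pm\xi)\ge\pm6\xi+5\xi^2 .
\end{equation}

For $\xi>0$ and real $\omega$, let $\mathrm n(\omega)$ be the number of negative eigenvalues of the self-adjoint operator $\T(\omega)=\T(\omega,\xi)$.

\begin{lemma}\label{l:index}
Suppose that $\T(0)$ is invertible, that $\mathrm n(0)=2$, and that $\mathrm n(\omega_\pm)\le1$ for some $\omega_-<0<\omega_+$. Then all eigenvalues at $\xi$ are real.
\end{lemma}

\begin{proof}
The second lowest eigenvalue of $\T(\omega)$ has a first zero $\omega_1\in(0,\omega_+]$. By Rellich's theorem on analytic self-adjoint families \cite[Chapter VII]{K}, some analytic eigenvalue branch vanishes at $\omega_1$ and is negative just to the left of it. Its derivative at $\omega_1$ is $-\langle D^{-1}v^+,v^+\rangle\ge0$, where $v^+\in\ker\T(\omega_1)$ is a unit vector. So
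\[
\langle\T(0)v^+,v^+\rangle=\omega_1\langle D^{-1}v^+,v^+\rangle\le0 .
\]
In the same way there is an eigenvalue in $[\omega_-,0)$ with an eigenfunction $v^-$ satisfying $\langle\T(0)v^-,v^-\rangle\le0$.

Suppose $v$ is an eigenfunction for a nonreal eigenvalue. Then $v,v^+,v^-$ are eigenvectors of $D\T(0)$ with distinct eigenvalues, no two of which are conjugate. They are therefore independent, and pairwise orthogonal for the form of $\T(0)$. By \eqref{e:neutral}, this form is nonpositive on their three-dimensional span. That contradicts the hypotheses on $\T(0)$.
\end{proof}

\subsection{Stability for $\eps>0$: the Range $K\eps\le\xi\le\frac12$}

We verify the hypotheses of Lemma \ref{l:index} when $K$ is a sufficiently large constant. The constants in this subsection do not depend on $K$.

At $\omega=0$ we have $|d_m|\ge\xi/C$ for all $m$, and $d_m<0$ exactly for $m=1$ and $m=-2$. Since $\|\phi\|_{L^\infty}=O(\eps)$, the operator $\T(0)$ is invertible and $\mathrm n(0)=2$.

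For real $|\omega|\le4$, \eqref{e:far} absorbs the coupling to the modes outside $Z$. Thus $\langle\T v,v\rangle\ge\mathcal Q-C\eps^2|v|_Z^2$, where $|v|_Z^2=\sum_{m\in Z}|v_m|^2$ and
\[
\mathcal Q=\sum_{m\in Z}d_m|v_m|^2-2\eps\Re\big(v_1\overline{v_{-1}}+av_1\overline{v_2}+av_{-1}\overline{v_{-2}}\big).
\]
Since $\xi\ge K\eps$, we have $\mathrm n(\omega)\le1$ whenever $\mathcal Q\ge\xi^2|v|_Z^2$ on a hyperplane.

\medskip
\emph{The point $\omega_+=6\xi$.} By \eqref{e:near} and \eqref{e:convex}, $d_{\pm2}\ge\theta\eps+\xi^2$ and $d_{-1}\ge11\xi$. Also
\[
2\eps a|v_{-1}v_{-2}|\le\theta\eps|v_{-2}|^2+2\eps|v_{-1}|^2 .
\]
Hence $\mathcal Q\ge\xi^2|v|_Z^2$ on the hyperplane $v_1=0$.

\medskip
\emph{The point $\omega_-=-6\xi-X$, where $X=\theta\eps^2/(3\xi)$.} Now \eqref{e:near}, \eqref{e:convex} and $\Omega_0(2-\xi)\le0$ give
\[
d_{\pm1}\ge\eps\pm X+3\xi^2,\qquad\pm d_{\pm2}\ge2\xi,\qquad d_{\pm2}=\pm6\xi+e_\pm,\quad e_\pm=\theta\eps+O(X+\xi^2).
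\]
Use the identity
\[
\frac1{d_{\pm2}}=\pm\frac1{6\xi}-\frac{e_\pm}{36\xi^2}+\frac{e_\pm^2}{36\xi^2d_{\pm2}} .
\]
It yields
\[
\frac{a^2\eps^2}{d_{\pm2}}=\pm X-\frac{\theta^2\eps^3}{18\xi^2}+O\Big(\frac{\eps^4}{\xi^3}+\eps^2\Big)\le\pm X+\xi^2 .
\]
In the last step, for large $K$, the negative term absorbs $O(\eps^4/\xi^3)$ and $\xi^2$ absorbs $O(\eps^2)$.

On the hyperplane $v_{-2}=a\eps v_{-1}/d_{-2}$, completing the square gives
\begin{align*}
\mathcal Q&=d_2\Big|v_2-\frac{a\eps v_1}{d_2}\Big|^2+\sum_\pm\Big(d_{\pm1}-\frac{a^2\eps^2}{d_{\pm2}}\Big)|v_{\pm1}|^2-2\eps\Re\big(v_1\overline{v_{-1}}\big)\\
&\ge2\xi\Big|v_2-\frac{a\eps v_1}{d_2}\Big|^2+2\xi^2\big(|v_1|^2+|v_{-1}|^2\big).
\end{align*}
This is at least $\xi^2|v|_Z^2$, because $a\eps/|d_{\pm2}|=O(1/K)$. By Lemma \ref{l:index}, all eigenvalues in this range of $\xi$ are real.

\subsection{Stability for $\eps>0$: the Range $0\le\xi\le K\eps$}\label{s:small}

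Now $K$ is fixed. Let $\omega$ be a nonreal eigenvalue, with $\|v\|=1$. By \eqref{e:neutral} and \eqref{e:far}, $\sum_{m\notin Z}|v_m|^2=O(\eps)$. So $|v_m|\ge\frac13$ for some $m\in Z$. For this $m$ we get $d_m=O(\eps)$, and hence $\omega=O(\eps)$.

Put $\xi=\eps\zeta$ and $\omega=\eps w$, with $\zeta$ and $w$ bounded. By \eqref{e:far} we may eliminate the modes outside $Z$. This leaves a $4\times4$ matrix $\eps\,\mathsf N(w,\zeta,\eps)$, where $\mathsf N$ is analytic up to $\eps=0$ and Hermitian for real arguments. In the order $1,-1,2,-2$,
\[
\mathsf N(w,\zeta,0)=\begin{pmatrix}1+y_1&-1&-a&0\\-1&1-y_1&0&-a\\-a&0&\theta+y_2&0\\0&-a&0&\theta-y_2\end{pmatrix},\qquad y_1=-6\zeta-w,\quad y_2=3\zeta-\frac w2 .
\]
With $\mathsf E=\det\mathsf N$ and $a^2=2\theta$, we find
\[
\mathsf E(w,\zeta,0)=y_1\big[y_1(y_2^2-\theta^2)-4\theta y_2\big].
\]
Since $y_1=2y_2-12\zeta$, the bracket vanishes exactly when
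\[
2y_2-\frac{2\theta}{y_2-\theta}-\frac{2\theta}{y_2+\theta}=12\zeta .
\]
The left side increases from $-\infty$ to $\infty$ on each of three intervals, so there are three distinct real solutions. One of them has $y_1=0$ only if $y_2=\zeta=0$. Thus the four zeros of the quartic $\mathsf E(\cdot,\zeta,0)$ are real and simple, apart from a double zero at $w=\zeta=0$. Simple real zeros remain real for small $\eps$. By Hurwitz's theorem and compactness, it remains only to examine a neighborhood of $w=\zeta=0$, where $\mathsf E$ has exactly two zeros in $w$.

Complex conjugation shows that $\mathsf E(-w,-\zeta,\eps)=\mathsf E(w,\zeta,\eps)$. Also $\mathsf E(0,0,\eps)=0$, because $\T(0,0)\phi'=0$. So $\zeta^{-2}\mathsf E(\zeta z,\zeta,\eps)$ is analytic, and at $\zeta=\eps=0$ it equals
\begin{equation}\label{e:slopes}
-\theta\,(z+6)\big((\theta+2)z+6\theta-12\big).
\end{equation}
The roots $-6$ and $6(2-\theta)/(2+\theta)$ are distinct, so they continue to real analytic functions $z_\pm(\zeta,\eps)$. The two zeros near the origin are then $w=\zeta z_\pm$, which are real. This completes the proof of spectral stability for $\eps>0$.

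\subsection{Hyperbolicity \& Instability for $\eps<0$}

The analysis of $\mathsf N$ near $w=\zeta=0$ holds for either sign of $\eps$. The matrix $\mathsf N(0,0,0)$ has rank three, which gives (A2).

For $\eps\ne0$ the map $(\eps,\theta)\mapsto(c,g)$ is a local diffeomorphism, and $g$ determines the period in \eqref{e:ost}. We have $\|\phi\|^2=2(2\theta+1)\eps^2+O(\eps^3)$. At fixed $g$, $\partial_c=\partial_\eps+\eps^{-1}(1-\theta)\partial_\theta$, so
\[
\partial_c\|\phi\|^2=(8+4\theta)\eps+O(\eps^2)\ne0 .
\]
This gives (A1). By \eqref{e:slopes}, the two spectral curves $\omega=\xi z_\pm$ have real and distinct slopes at the origin. By the result of \cite{JOP} recalled in the introduction, the Whitham system is strictly hyperbolic.

Finally, let $\eps<0$. Take $\xi=\sqrt{|\eps|/7}$ and $\omega=-6\xi-\eps z$ with $|z|\le2$. Since $\Omega_0''(1)=14$, \eqref{e:near} gives
\[
d_{\pm1}=\pm\eps z+O(|\eps|^{3/2}),
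\]
while $|d_m|\ge\xi/C$ for all other $m$. Eliminating those modes changes the $2\times2$ block of the modes $\pm1$ by $O(\eps^2/\xi)=O(|\eps|^{3/2})$. The off-diagonal entries of that block are $-\eps+O(\eps^2)$. The reduced determinant is therefore
\[
-\eps^2\big(z^2+1+O(|\eps|^{1/2})\big).
\]
By Rouch\'e's theorem it has zeros near $z=\pm i$, so the wave is spectrally unstable. This completes the proof of Theorem \ref{t:neg}. \qed

\end{document}
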